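\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\Ctwo}{$\mathcal{C}_2$}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The frozen core of canalyzing random Boolean networks: existence and nonstandard scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Critical Boolean networks with two inputs per node and only canalyzing functions are believed to have a frozen core that is generated by self-freezing loops and leaves of the order of $N^{2/3}$ nodes nonfrozen, as in standard networks. We prove that such a core exists, as a self-sustaining set of fixed nodes with which all short attractors nearly agree. We also prove that the rest of this picture is incorrect. With probability bounded away from zero, the construction by self-freezing loops stops with a finite fraction of the nodes left. With probability bounded away from zero, there is an attractor with at least of the order of $N^{2/3}(\ln N/\ln\ln N)^{1/3}$ nonfrozen nodes. Finally, we show that the mean number of attractors is exponential in $N$, for canalyzing and for standard networks.
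\end{abstract}
\maketitle

\section{Introduction}

In a random Boolean network \cite{kauffman}, $N$ binary nodes are updated in parallel, each by a random function of $K$ randomly chosen nodes. For $K=2$ there are two constant functions, two reversible ones, four that depend on a single input, and eight of AND type, which form the canalyzing class \Ctwo. The network is critical when constant and reversible functions have equal weight. If this weight is positive, one finds the \emph{frozen core}, the nodes that have the same value on all attractors, by following the consequences of the constant functions. The mean number of remaining nodes scales as $N^{2/3}$, and only finitely many relevant nodes have two relevant inputs \cite{socolar,kmd,exhaustive}.

In \Ctwo\ networks this method has no starting point. Paul, Kaufman and Drossel \cite{pkd} argued from simulations and a phenomenological theory that a frozen core is nevertheless present. They proposed that it arises by repeatedly fixing \emph{self-freezing loops}, and that the nonfrozen part has the same properties as in standard networks. The theory was extended to larger $K$ in \cite{mihaljev} and remains the accepted description \cite{review,moeller}. To our knowledge it has never been proved.

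The mean number of attractors of critical $K=2$ networks is known to exceed every power of $N$ \cite{samuelsson,onnumber}. Fink and Sheldon \cite{fink} proved exponential growth for $K=1$ and suggested that it should hold for $K=2$ as well.

We obtain four rigorous results. With probability arbitrarily close to one, a \Ctwo\ network has a self-sustaining set of $N-O(N^{2/3})$ fixed nodes, and this set is essentially unique (Result~\ref{r:core}). Self-freezing loops fail to produce it with nonvanishing probability (Result~\ref{r:stall}). The mean number of nodes outside the frozen core is \emph{not} $O(N^{2/3})$, and the number of relevant nodes with two relevant inputs does not stay finite (Result~\ref{r:log}). The mean number of attractors is exponential (Result~\ref{r:exp}).

We use the following form of the model. Node $i$ draws two inputs $A_i,B_i$ independently and uniformly from the $2N$ literals $x_j,\neg x_j$, together with a fair bit $\sigma_i$, and
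\begin{equation}
x_i(t+1)=\sigma_i\oplus\big(A_i(t)\wedge B_i(t)\big).
\end{equation}
Thus the eight \Ctwo\ functions are equally likely, and self-inputs and repeated inputs are allowed. The variable $y_i=x_i\oplus\sigma_i$ vanishes when the node is on its majority bit. Throughout, $N$ is large, $\nu=N^{-1/3}$, and $\gamma$ and $C$ are small and large positive absolute constants that may change from line to line.

Section~\ref{s:core} establishes the core, Section~\ref{s:loops} treats self-freezing loops, and Section~\ref{s:attr} treats the attractors. The last Section summarizes what is proved and what is left open.

\section{The frozen core}
\label{s:core}

We allow a third value $*$, meaning \emph{free}, with $\neg*=*$, $0\wedge*=0$ and $1\wedge*=*\wedge*=*$. The update then defines a map $F$ on $\{0,1,*\}^N$. A \emph{trap} is a configuration $V$ with $F(V)=V$; this is a trap space in the sense of \cite{klarner}. Once the fixed nodes of a trap have their values, they keep them forever, whatever the free nodes do and whatever the order of updating.

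\begin{result}\label{r:core}
(i) For every $\epsilon>0$ there is an $R$ such that, with probability at least $1-\epsilon$, a \Ctwo\ network has a trap with at most $RN^{2/3}$ free nodes.

(ii) With probability tending to one, the following holds for all traps $V$ and all $L$. On every attractor of length $L$, at most $CL(3^L\ln N)^{1/3}N^{2/3}$ fixed nodes of $V$ ever deviate from their value in $V$. Any two traps give opposite values to at most $C(\ln N)^{1/3}N^{2/3}$ nodes.
\end{result}

In particular, all attractors of length $o(\ln N)$ share their values with the trap in (i), each on all but $N^{2/3+o(1)}$ nodes.

We count traps by the method used for cycles in \cite{samuelsson} and for fixed points in \cite{marcus}. A direct second moment is inflated by loops that can be switched independently. We remove this effect by counting only traps in which the loops are in a standard position. This requires the probability that a random graph has no loop.

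\begin{lemma}\label{l:dag}
Each of $n\le N$ vertices independently draws $D\in\{0,1,2\}$ incoming edges with independent uniform tails. Let $\av D=1-\delta$ and $\Pr(D=2)=\kappa$, and let $P$ be the probability that there is no directed loop.

(a) $\delta\le P\le\Pr(D=0)$.

(b) If $\kappa\le n/N$, then $P\le\max(\delta,0)+3\nu$.

(c) Write $P=g(n)$ when $\delta=0$ and $\kappa=n/4N$. For $CN^{2/3}\le n\le n'\le N$ we have $g(n)\ge\gamma\nu$ and $g(n)\le(1+o(1))g(n')$, where $o(1)\to0$ as $n/N^{2/3}\to\infty$.

(d) Suppose that each vertex is with probability $1-\beta$ a ``wire'', and that wires have $D=1$. Let $P_f\ge P$ be the probability that $n-f$ given vertices span no loop. The probability that all loops consist of wires is
\begin{equation}\label{e:wires}
\sum_{f\ge0}\frac{n!}{(n-f)!}\Big(\frac{1-\beta}{n}\Big)^fP_f .
\end{equation}
\end{lemma}

The order $N^{-1/3}$ in (c) is known for critical Erd\H os--R\'enyi digraphs \cite{dovgal}. The deletion process below is of the type studied in \cite{exhaustive}.

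\emph{Proof.} Give each edge an independent uniform label in $\{1,\dots,n\}$, and let $T_i$ be the smallest label of an edge into $i$ (infinite if there is none). For $k=n,\dots,1$, delete the first remaining vertex with $T_i>k$, or the first remaining vertex if there is no such vertex. Make it the tail of all edges labelled $k$. The choice depends only on labels above $k$, so the tails are independent and uniform. The graph has no loop exactly when a vertex with $T_i>k$ is available at every step. With $X(k)=\#\{i:T_i\le k\}$, this means
\begin{equation}\label{e:walk}
X(k)<k\quad\text{for } 1\le k\le n,\qquad\text{where}\quad
\Pr(T_i\le k)=(1-\delta)\frac kn-\kappa\frac{k^2}{n^2}.
\end{equation}
If $\Pr(T_i\le k)$ is replaced by $\lambda k/n$, the ballot theorem \cite{takacs} says that $X(k)<k$ holds for all $k\le k_0$ with probability
\begin{equation}\label{e:ballot}
\av{\max(1-X(k_0)/k_0,\,0)} .
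\end{equation}
The events in (\ref{e:walk}) are increasing in the $T_i$, so we may compare with such linear laws.

Taking $k_0=n$, with $\lambda=1-\delta$ and with $\lambda=1-\delta-\kappa=1-\Pr(D=0)$, gives (a). For $n\le N^{2/3}$, (b) follows from (a). Otherwise take $k_0=\lfloor N^{2/3}\rfloor$ and $\lambda=1-\max(\delta,0)-\nu$. Then (\ref{e:ballot}) is at most $1-\lambda+k_0^{-1/2}$, which gives (b).

In (c) the mean of $X(k)$ is $\mu_k=k-k^2/4N$. Let $k_0=\lceil BN^{2/3}\rceil\le n/2$, and let $h(n)$ be the probability of (\ref{e:walk}) for $k\le k_0$. The maximal inequality for empirical distribution functions gives $\av{\max_{k\le l}(X(k)-\mu_k)^2}\le Cl$. Summing over dyadic ranges, (\ref{e:walk}) fails for some $k>k_0$ with probability at most $CN^2/k_0^3\le C/B^3$. Increasing events of independent variables are positively correlated \cite{harris}, so
\begin{equation}
(1-C/B^3)\,h(n)\le g(n)\le h(n).
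\end{equation}
Equation (\ref{e:ballot}) with $\lambda=1$ gives $h(n)\ge\gamma k_0^{-1/2}$. A large constant $B$ therefore yields $g(n)\ge\gamma\nu$.

Given $X(k_0)=j<k_0$, the law of the values $T_i\le k_0$ does not depend on $n$. With $\mu=\mu_{k_0}$, Stirling's formula gives
\[
\Pr(X(k_0)=j)=\big(1+O(k_0/n)\big)\frac{\mu^je^{-j}}{j!}\Big(1+\frac{j-\mu}{n-j}\Big)^{n-j}.
\]
The last factor increases with $n$, so $h(n)\le(1+O(k_0/n))h(n')$. The choice $B=(n/N^{2/3})^{1/4}$ completes (c).

In (d), the $f$ vertices on loops are wires that are permuted by their edges, and the other vertices span no loop. This is (\ref{e:wires}). $\square$

Let $V$ have $m=uN$ free nodes. A random literal is $0$, $1$, $*$ with probabilities $(1-u)/2$, $(1-u)/2$, $u$. The output of a random node is therefore free with probability $u^2+u(1-u)=u$, and otherwise it is a fair bit. The mean number of traps with $m$ free nodes is
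\begin{equation}\label{e:zm}
z_m=\binom Nm u^m(1-u)^{N-m},
\end{equation}
which is of the order $m^{-1/2}$ for $1\le m\le N/2$. By ``given $V$'' we mean conditioning on $F(V)=V$. This keeps the nodes independent, and each input remains uniform among the literals of its value.

When one input of a node is singled out, we call the other the \emph{side input}. A loop is \emph{pure} if all its side inputs have the value 1 in $V$. An input of a fixed node is \emph{essential} if replacing its value by $*$ frees the node.

A free node is a \emph{gate} if both inputs are free, which has probability $u$ given $V$. Otherwise it is a \emph{wire}, and it copies or inverts its free input. Trace an input $e$ of a gate back through wires. If we arrive at a gate $j$, the input is a delayed copy of $y_j$ or of $\neg y_j$, and we call it \emph{positive} ($\varepsilon_e=1$) or \emph{negative} ($\varepsilon_e=-1$) accordingly. If we arrive at a pure loop, we assign $\varepsilon_e$ by a coin toss. The $\varepsilon_e$ are independent and fair given the wiring, because each contains the sign of its own literal.

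Let $\Gamma$ be the graph of the free inputs of wires and the positive inputs of gates. A loop of $\Gamma$ that contains a gate is a \emph{self-freezing loop} of $V$, in the generalized sense of \cite{pkd}.

We call a trap \emph{high} if its essential inputs form no loop. We call it \emph{low} if it has no self-freezing loop and no pure loop of fixed nodes. Given $V$, Lemma~\ref{l:dag} applies to three graphs.
\begin{itemize}
\item A fixed node has two essential inputs with probability $(1-u)/4$, and none with the same probability. So $V$ is high with probability $g(N-m)$.
\item The inputs of fixed nodes whose side input is 1 have $\delta=u$. So there is no pure loop of fixed nodes with probability at least $u$.
\item The graph $\Gamma$ has $\delta=0$, $\kappa=m/4N$ and $\beta=u$. It has no loop with probability $g(m)$. If $u^2m\ge1$, the terms $f\le1/u$ of (\ref{e:wires}) show that it has no self-freezing loop with probability at least $\gamma g(m)/u$.
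\end{itemize}
For $C\le R\le N^{1/3}/20$, let $Z^h_R$ and $Z^l_R$ count the high and the low traps with $RN^{2/3}\le m\le2RN^{2/3}$. We have shown that
\begin{equation}\label{e:first}
\av{Z^h_R}\ge\gamma\sqrt R,\qquad\av{Z^l_R}\ge\gamma\sqrt R .
\end{equation}

\begin{lemma}\label{l:second}
In this range, $\av{(Z^h_R)^2}\le CR$ and $\av{(Z^l_R)^2}\le CR$. Moreover,
$\av{Z^h_RZ^h_{R'}}\le(1+o(1))\av{Z^h_R}\av{Z^h_{R'}}$ uniformly as $R'/R\to\infty$.
\end{lemma}

\emph{Proof.} Consider two configurations $V,V'$ at scales $R\le R'$, with $R=R'$ for low traps. By symmetry we may assume that their free fractions satisfy $u\le u'$. Each node or literal has a pair of values, and there are five classes:
\[
a:\ 00,\ 11;\qquad c:\ 01,\ 10;\qquad p:\ 0{*},\ 1{*};\qquad q:\ {*}0,\ {*}1;\qquad s:\ {*}{*}.
\]
The same letters denote the fractions of nodes in the classes, and $n_x=Nx$. Thus $u=q+s$, $u'=p+s$ and $q\le p$. Put $w=1-a$ and $w_0=R'\nu$.

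The two value pairs within a class are equally likely for a random literal. Taking the AND of two literals, the output of a random node falls into the classes with probabilities
\begin{equation}\label{e:map}
\begin{aligned}
\hat c&=c\,[1-s-(c+p+q)/2], &\qquad \hat s&=s-sc+pq/2,\\
\hat p&=p+sc-pq/2, & \hat q&=q+sc-pq/2,\\
\hat a&=a+pq/2+c(c+p+q)/2 .
\end{aligned}
\end{equation}
The mean number of pairs of traps with given class sizes is
\begin{equation}\label{e:pairs}
N!\prod_x\frac{\hat x^{n_x}}{n_x!}=e^{-E}\,N!\prod_x\frac{x^{n_x}}{n_x!},\qquad E=N\sum_x x\ln\frac x{\hat x}.
\end{equation}
Relative entropy is at least $\sum_x(\sqrt x-\sqrt{\hat x})^2$, so $E\ge N(x-\hat x)^2/4\max(x,\hat x)$ for each class. With $I=Nsc$, this gives
\begin{equation}\label{e:E}
E\ge\frac{n_cw^2}{16},\qquad E\ge\frac{n_qp^2}{64},\qquad
E\ge\frac{I^2}{16(n_x+I)}\quad(x=p,q;\ \text{if } sc>pq).
\end{equation}
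For the second bound, use $q-\hat q\ge pq/4$ if $sc\le pq/4$, and otherwise the first bound with $w^2\ge sp$.

Pairs with $c>0.3$ have exponentially small weight and can be dropped. Then $a\ge1/2$, and (\ref{e:pairs}) is at most $Ce^{-E}\prod_{x\ne a}(n_x+1)^{-1/2}$. It also follows from (\ref{e:E}) that
\begin{equation}\label{e:absorb}
q+c\le C\nu(1+E),\qquad w_0\le w\le Cw_0(1+E).
\end{equation}

We now condition on both $V$ and $V'$ being traps, and bound the probability that both are high or both are low. In each class we retain some inputs coming from the same class, chosen so that loops of retained inputs are forbidden. These graphs are independent and are of the type in Lemma~\ref{l:dag}, with $\kappa\le n_x/N$.

\emph{Class $c$.} Retain an input if its side input is $11$. A loop is then a pure loop of fixed nodes, which is also a loop of essential inputs. Since $\av D=ca/\hat c\ge a$ and $D\le1$, the probability of no loop is at most $w$.

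\emph{Class $p$.} For high traps, retain $1*$ with side input $11$ or $1*$, and $0*$ with side input $11$, $1*$ or $**$. These inputs are essential in $V$. For low traps, retain $1*$ with side input $11$, and $0*$ with side input $11$, $0*$, $1*$ or $**$. A loop is then pure in $V$ if all its side inputs are $11$. Otherwise it is self-freezing in $V'$, because the values in $V$ put every gate on the majority bit through its loop input.

In both cases $\av D=p(1-q-c)/\hat p$ and $\kappa=p^2/4\hat p$. The probability of no loop is at most $q+c+sc/p+3\nu$.

\emph{Class $q$.} By symmetry the bound is $p+c+sc/q+3\nu$.

\emph{Class $a$.} For high traps, retain $11$ with side input $11$, and $00$ with a side input that is not 0 in $V'$. These inputs are essential in $V'$, and $\av D=a[1-(q+c)/2]/\hat a$. The bound is $C(\nu+q+c)$. For low traps, retain an input if its side input is $11$. Then $\av D=a^2/\hat a\ge1-2w$, and the bound is $Cw$.

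\emph{Class $s$, for low traps only.} Retain $**$ with side input $11$ or $1*$, calling the node a wire. Also retain the positive inputs of nodes with two inputs $**$. Only loops of wires are allowed, and $\av D=s(1-q-c)/\hat s$. If $s\ge u/2$, then $\delta\le3q+c$ and $\beta\ge s^2/\hat s\ge u/4$, because $u'\le2u$ and $\hat s\le u$. Parts (b) and (d) of Lemma~\ref{l:dag} give the bound
\[
\sum_f(1-\beta)^f\,(3q+c+f/n_s+3\nu)\le C(\nu+q+c)/u .
\]
If $s<u/2$, then $q>u/2$ and this bound is trivial.

By (\ref{e:absorb}), classes $a$ and $s$ together contribute at most $C\nu(1+E)^2$ for either kind of trap. All powers of $1+E$ are absorbed by $e^{-E/2}$, and we bound the other factor $e^{-E/2}$ using (\ref{e:E}). If $sc\le pq$, then $sc/p\le q$ and $sc/q\le p$. Otherwise these terms lead to
\[
\psi(n)=n^{-1/2}\min(1,I/n)\,e^{-\gamma I^2/(n+I)},\qquad\sum_{n\ge1}\psi(n)\le C\ \text{ uniformly in } I .
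\]
Up to a constant, the second moment is thus bounded by the following four sums, performed in the order listed. The terms 1 account for empty classes.
\begin{equation}\label{e:sums}
\begin{aligned}
q:&\quad 1+\sum_{1\le n\le n_p}\big[(\nu+p)\,n^{-1/2}e^{-\gamma np^2}+\psi(n)\big]\le C,\\
p:&\quad 1+\sum_{1\le n\le2R'N^{2/3}}\big[\nu\,n^{-1/2}+\psi(n)\big]\le C\sqrt{R'},\\
c:&\quad 1+\sum_{n\ge1}w_0\,n^{-1/2}e^{-\gamma nw_0^2}\le C,\\
s:&\quad \sum_{0\le n\le2RN^{2/3}}\nu\,(n+1)^{-1/2}\le C\sqrt R .
\end{aligned}
\end{equation}
In the first line, use the exponential if $p\ge\nu$ and the cutoff $n_p\le N^{2/3}$ otherwise. For $R=R'$ this proves the first two claims.

Now let the traps be high and $R'\ge4R$, so that $p\ge w_0/2$. A node of class $c$ has an input of class $c$ that is essential in $V$, unless both its inputs are $01$. By Lemma~\ref{l:dag}(a), the bound for this class improves to $c^2/4\hat c\le n_c/N$. The terms with $n_c\ge1$ in (\ref{e:sums}) then sum to at most $C/(Nw_0^3)=C/R'^3$.

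If $c=0$, a node of class $q$ has an input of class $q$ that is essential in $V'$, unless both its inputs are $*0$. The terms with $n_q\ge1$ therefore also sum to at most $C/R'^3$. By (\ref{e:first}), all these pairs are negligible.

There remain the pairs with $c=q=0$, for which $\hat x=x$. By Stirling's formula, (\ref{e:pairs}) equals $(1+o(1))z_mz_{m'}$, where $m'=u'N$. Classes $a$ and $p$ have $\delta=0$ and $\kappa=n_x/4N$, and they contribute
\[
g(N-m')\,g(m'-m)\le(1+o(1))\,g(N-m')\,g(N-m).
\]
Summing over $m$ and $m'$ proves the last claim. $\square$

\emph{Proof of Result~\ref{r:core}.} Let $Y=\sum_{j=1}^JZ^h_{B^j}/\av{Z^h_{B^j}}$. For a large constant $B$, Lemma~\ref{l:second} and (\ref{e:first}) give $\av{Y^2}\le CJ+(1+\epsilon/2)J^2$. For a large constant $J$ it follows that $\Pr(Y>0)\ge\av Y^2/\av{Y^2}\ge1-\epsilon$. This is (i), with $R=2B^J$.

For (ii), let $W_1,\dots,W_L$ be any cycle of $F$. This covers both attractors and traps. Label each node by its values in $V,W_1,\dots,W_L$. There are at most $(N+1)^{3^{L+1}}$ empirical distributions of labels. As in (\ref{e:pairs}), each has mean multiplicity at most $e^{-E}$, where $E/N$ is its relative entropy with respect to the label produced by a random node.

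Let $c$ be the largest fraction of nodes with opposite values in $V$ and some $W_t$. By (\ref{e:map}), a random node produces opposite values with probability at most $c-c^2/2$ at every $t$. Hence $E\ge Nc^3/16$. The probability that $Nc^3/16\ge2\cdot3^{L+1}\ln(N+1)$ for some trap and some cycle is at most $\sum_{L\ge1}(N+1)^{-3^{L+1}}\to0$. At most $LNc$ nodes ever deviate, which gives (ii). $\square$

\section{Self-freezing loops}
\label{s:loops}

The construction of \cite{pkd} starts with the configuration $W$ in which all nodes are free, and repeats two moves. The first fixes a node whose output is determined by $W$. The second fixes a loop of free nodes at values $\zeta_i$, provided that each $\zeta_i$, together with the value of the side input in $W$, forces the next node to its value. This includes the original and the generalized self-freezing loops. It was argued in \cite{pkd} that the construction continues until of the order of $N^{2/3}$ nodes are left.

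\begin{result}\label{r:stall}
With probability at least $\gamma$, every sequence of these moves leaves at least $N/20$ nodes free. The mean number of nodes left is therefore of the order $N$.
\end{result}

\emph{Proof.} Let $R=N^{1/3}/20$. Count the traps at this scale that have no pure loop of fixed nodes and no loop at all in $\Gamma$. Their mean number is at least $\sum_mz_m\,u\,g(m)\ge\gamma\sqrt R$. They are low, so Lemma~\ref{l:second} and the Cauchy--Schwarz inequality show that such a trap $V$ exists with probability at least $\gamma$.

We claim that every node fixed in $W$ always has the same value in $V$. The first move preserves this property, because $F(V)=V$. Consider the loop of a second move. If $V_i=\zeta_i$ at one of its nodes, this propagates around the loop, and the property is preserved.

Suppose instead that $V_i=\neg\zeta_i$ at some node. Its predecessor cannot be free in $V$, since the predecessor's value $\zeta$ would force the output $\zeta_i$. So $V=\neg\zeta$ on the whole loop. Flipping the loop input of any node then flips its output, so all side inputs are 1. This is a pure loop of fixed nodes, which is excluded.

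Suppose finally that the whole loop is free in $V$. A gate can only be forced to its majority bit, so the loop lies in $\Gamma$, which is also excluded. Hence the at least $N/20$ free nodes of $V$ are never fixed. $\square$

The derivation in \cite{pkd} treats the remainder after each round as a new random network that again supplies self-freezing loops. Result~\ref{r:stall} shows that this supply can end at an early stage.

\section{Nonfrozen nodes and number of attractors}
\label{s:attr}

We now show that large traps can support oscillations. Put $\Lambda=\ln N/\ln\ln N$.

\begin{result}\label{r:log}
With probability at least $\gamma$, a \Ctwo\ network has an attractor with at least $\gamma N^{2/3}\Lambda^{1/3}$ nonfrozen nodes. On this attractor, a single relevant component contains at least $\gamma\Lambda$ nodes with two relevant inputs.
\end{result}

The mean number of nodes outside the frozen core, divided by $N^{2/3}$, therefore diverges.

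The idea is that the wires act as long delay lines. At a suitable frequency, square waves arrive at all gates almost in phase, so that no gate extinguishes them. Consider the Boolean delay equations \cite{ghil}
\begin{equation}\label{e:delay}
y_i(t)=\bigwedge_{e:\,j\to i}y_j(t-d_e)^{\varepsilon_e},\qquad y^{+1}=y,\quad y^{-1}=\neg y,
\end{equation}
on a signed graph with positive integer delays $d_e$. A set of vertices is \emph{balanced} if it can be given signs $\chi_i=\pm1$ with $\chi_i=\varepsilon_e\chi_j$ on all its internal edges $e:j\to i$.

\begin{lemma}\label{l:wave}
Let $G$ be strongly connected with $k$ vertices, each with two incoming edges. Assume that

(i) there is no loop of positive edges;

(ii) no strongly connected set with at most one entering edge is balanced;

(iii) $\max d_e\le\rho\min d_e$, and $\sum_eh_ed_e\ne0$ for all nonzero integer vectors with $|h_e|\le H$, where $H\ge Ck^5\rho^2$ is an integer.

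Then (\ref{e:delay}) has a periodic solution in which no $y_i$ is constant.
\end{lemma}

\emph{Proof.} Each vertex has two \emph{events} $(i,\pm)$, which will be the rising and falling fronts of its wave. We first assign the two incoming edges of each vertex bijectively to its two events. If $e:j\to i$ is assigned to $(i,\sigma)$, we call $(j,\sigma\varepsilon_e)$ the \emph{parent} of $(i,\sigma)$. We need an assignment for which the parent map has exactly one cycle.

Take a spanning tree directed away from a vertex $r$, and choose signs $\chi_i$ with $\chi_i=\varepsilon_e\chi_j$ on its edges. Call every edge with this property \emph{consistent}. Let $U$ be the set of vertices with an inconsistent incoming edge. It is nonempty by (ii).

We use Edmonds' theorem \cite{edmonds}: edge-disjoint spanning branchings with prescribed root sets exist if every nonempty vertex set $S$ is entered by at least as many edges as there are root sets disjoint from $S$. Here a branching is a forest directed away from its roots. We apply it to the consistent edges, with root sets $\{r\}$ and $U$. If $r\notin S$, a tree edge enters $S$. If $S\cap U=\emptyset$, all edges into vertices of $S$ are consistent, so $S$ is balanced. Then at least two edges enter $S$, since otherwise a source strong component of $S$ would violate (ii). The two branchings therefore exist.

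For $i\ne r$, assign to $(i,\chi_i)$ the edge into $i$ of the first branching. Assign to $(i,-\chi_i)$ the edge of the second branching, or an inconsistent edge if $i\in U$. The event $(r,\chi_r)$ gets the remaining edge into $r$. Following parents, every event reaches some $(j,\chi_j)$, and from there $(r,\chi_r)$. So there is exactly one cycle, which we call $\mathcal O$.

We seek a solution of the form
\begin{equation}
y_i(t)=1\iff\alpha t\in\big[\theta(i,+),\ \theta(i,-)+\tfrac12\big)\pmod 1 ,
\end{equation}
and write $\alpha d_e\equiv\phi_e+(1-\varepsilon_e)/4\pmod1$. The input $e$ is then true on the arc $[\theta(j,\varepsilon_e)+\phi_e,\ \theta(j,-\varepsilon_e)+\phi_e+\frac12)$. If all $|\theta|$ and $|\phi_e|$ are below $1/50$, Eq.~(\ref{e:delay}) holds provided that
\begin{equation}\label{e:maxmin}
\theta(i,+)=\max_{e:j\to i}\,[\theta(j,\varepsilon_e)+\phi_e],\qquad
\theta(i,-)=\min_{e:j\to i}\,[\theta(j,-\varepsilon_e)+\phi_e].
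\end{equation}

By (i), we can give the vertices distinct numbers $\eta_i\in\{1,\dots,k\}/100k$ that increase along positive edges. Then $\eta_i-\varepsilon_e\eta_j\ge1/100k$ for every edge. Set
\[
\theta^0(i,\sigma)=\sigma\eta_i/2,\qquad
\phi^0_e=\sigma(\eta_i-\varepsilon_e\eta_j)/2\quad\text{if $e$ is assigned to $(i,\sigma)$}.
\]
These values solve (\ref{e:maxmin}). The assigned edge attains the extremum, and the other edge $e'$, with tail $j'$, misses it by $\eta_i-\varepsilon_{e'}\eta_{j'}\ge1/100k$.

Now let $\phi_e=\phi_e^0+\xi_e$, with $|\xi_e|\le1/400k^2$ and $\sum_{e\in\mathcal O}\xi_e=0$. Keep $\theta=\theta^0$ at one event of $\mathcal O$, and define $\theta$ at every other event as the value at its parent plus $\phi_e$. The sum condition makes this consistent around $\mathcal O$, and there is no other cycle. Each margin changes by less than $4k/400k^2$, so (\ref{e:maxmin}) still holds.

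It remains to find $\alpha$, which we do by the Fej\'er kernel proof of Kronecker's theorem. Let $\xi_e(\alpha)\in[-\frac12,\frac12)$ be $\alpha d_e-\phi^0_e-(1-\varepsilon_e)/4$ modulo 1, and let
\[
\Phi(x)=\sum_{|h|<H}(1-|h|/H)\,e^{2\pi ihx}\ge0 .
\]
By (iii), $\prod_e\Phi(\xi_e(\alpha))$ is a probability density on $[0,1]$, under which each $\cos2\pi\xi_e$ has mean $1-1/H$. Some $\alpha_0$ therefore satisfies $\sum_e(1-\cos2\pi\xi_e)\le2k/H$, which implies $|\xi_e(\alpha_0)|\le\sqrt{k/4H}$. Put
\[
\alpha=\alpha_0-\sum_{e\in\mathcal O}\xi_e(\alpha_0)\Big/\sum_{e\in\mathcal O}d_e .
\]
Then the sum condition holds, and $|\xi_e(\alpha)|\le(1+\rho)\sqrt{k/4H}\le1/400k^2$.

Since $\sum_{\mathcal O}\phi_e=0$, the number $2\alpha\sum_{\mathcal O}d_e$ is an integer, and the solution is periodic. Since $2\alpha d_e\equiv2\phi_e$ is small and nonzero, $\alpha t$ visits every arc of length $1/4$. So no $y_i$ is constant. $\square$

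Next we find such a graph inside a low trap. The relevant parameter is $\tau=u^2m=m^3/N^2$, so that $u=\nu\tau^{1/3}$.

\begin{lemma}\label{l:kernel}
Let $C\le\tau\le\Lambda/1000$. Given $V$, the following holds with probability at least $\gamma\nu/u$. There is no self-freezing loop, and there is a set $G$ of at least $\tau/100$ gates whose inputs all trace back to $G$. The graph $G$ satisfies the hypotheses of Lemma~\ref{l:wave}, and at least $\gamma m$ nodes are connected to it through chains of wires.
\end{lemma}

\emph{Proof.} Let $\mathcal A$ consist of a given free node and its ancestors along free inputs. We explore $\mathcal A$ in successive \emph{runs}. A run starts at the given node or at an open gate input. It follows inputs until it meets a new gate, which opens two more inputs, or a node already visited, which is a \emph{collision}. At each step the next node is uniform among the $m$ free nodes, and a new node is a gate with probability $u$.

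If the exploration passes $l=\lfloor xum\rfloor$ nodes, the collisions so far do not outnumber the gates. The number of gates is binomial with mean $lu\le x\tau$. The number of collisions dominates a sum of independent indicators with mean $\sum_{i\le l}i/m\simeq x^2\tau/2$. Chebyshev's inequality gives
\begin{equation}\label{e:tail}
\Pr(|\mathcal A|>xum)\le C/(x^2\tau)\qquad(x\ge4).
\end{equation}
Likewise, there are at most $5\tau$ gates among the first $4um$ nodes, except with probability $O(1/\tau)$.

Every loop of $\Gamma$ lies inside $\mathcal A$ or outside it. Given the exploration, the outside part of $\Gamma$ is a graph as in Lemma~\ref{l:dag}, with $\delta=|\mathcal A|/m$. Part (b) and (\ref{e:tail}) give
\[
\Pr(\Gamma\text{ has no loop},\ |\mathcal A|>4um)\le Cu/\tau=C\nu\tau^{-2/3}\le g(m)/2 .
\]
If $|\mathcal A|\le4um$, the terms $f\le1/u$ of (\ref{e:wires}) show that allowing loops of wires outside $\mathcal A$ gains a factor of at least $\gamma/u$. Let $\mathcal E$ be the event that $|\mathcal A|\le4um$, that $\Gamma$ has no loop inside $\mathcal A$, and that it has only loops of wires outside. Then
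\begin{equation}
\Pr(\mathcal E)\ge\gamma g(m)/u\ge\gamma\tau^{-1/3}.
\end{equation}

On $\mathcal E$, every gate input in $\mathcal A$ traces back to a gate. We take for $G$ a source strong component of the resulting graph of gates, with $d_e$ equal to one plus the number of wires passed. Hypothesis (i) holds. It now suffices to show that each remaining property fails on $\mathcal E$ with probability $O(1/\tau)$. We bound these probabilities without conditioning on $\mathcal E$, and may assume that $\mathcal A$ has at most $4um$ nodes, at most $5\tau$ gates and no pure loop.

\emph{Small sets.} We count strongly connected sets of $k$ gates with $j\in\{0,1\}$ entering edges, where $k>j$. Choosing the gates and the $j$ exceptional inputs gives a factor of at most $(2k)^j(um)^k/k!$. Explore the other $2k-j$ inputs in a fixed order, and let their runs contain $l_e$ new wires. Each of the $k$ gates is the endpoint of some run, and we can choose these $k$ runs in at most $(2k)^k$ ways. Each of the other $k-j$ runs ends on one of at most $k+\sum l_e$ known nodes. The mean number of sets is thus at most
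\[
\frac{(2k)^{j+k}(um)^k}{k!}\sum_{\{l_e\}}\frac{(1-u)^{\sum l_e}}{m^k}\Big(\frac{k+\sum l_e}{m}\Big)^{k-j}
\le(2k)^j(2e)^k\Big(\frac{4k}\tau\Big)^{k-j}.
\]
Here we used that a geometric variable is dominated by an exponential one of mean $1/u$. The sum over $j<k\le\tau/100$ is $O(1/\tau)$. So $G$ has more than $\tau/100$ gates, and (ii) holds for smaller sets. The omitted case $k=j=1$ is covered by (i).

\emph{Large sets.} A strongly connected set with at most one entering edge is the set of ancestors of one gate after deletion of at most one edge. There are $O(\tau^2)$ such sets in $\mathcal A$. One with $k$ gates has at least $2k-1$ internal edges, so it is balanced with probability at most $2^{-k}$. Hence (ii) fails for some $k>\tau/100$ with probability $O(\tau^22^{-\tau/100})$.

\emph{Delays.} Given the earlier runs, the delay of a run takes any specified value with probability at most $5u$. Indeed, ending at a new gate contributes at most $u$. Each of the at most $4um$ earlier nodes has a known distance to its gate and contributes at most $1/m$.

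There are at most $10\tau$ delays. So all of them exceed $1/(u\tau^2)$, except with probability $O(1/\tau)$. They are at most $|\mathcal A|\le4\tau/u$, so we can take $\rho=4\tau^3$ and $H=\lceil\tau^{12}\rceil$. For each integer vector, consider its last nonzero entry in the order of exploration. This shows that a relation forbidden by (iii) occurs with probability at most
\[
5u\,(2H+1)^{10\tau}\le5u\,\tau^{130\tau}\le5uN^{0.13}=o(1/\tau).
\]

\emph{Descendants.} Each step ends a run with probability at most $5u$. Except with probability $O(1/\tau)$, at most $\tau/100$ runs therefore have fewer than $10^{-4}/u$ new nodes. The gates of $G$ start at least $\tau/50$ runs. So $G$ and the wires that feed it form a set $\mathcal K$ of at least $\gamma um$ nodes.

Given the exploration, a free node outside $\mathcal A$ leads to $\mathcal K$ through at most $1/u$ wires with probability at least $\gamma$. This is because each step hits $\mathcal K$ with probability at least $\gamma u$ and fails with probability $O(u)$. The chains from two different nodes can be coupled to independent chains until they meet, which has probability $O(1/u^2m)=O(1/\tau)$. By Chebyshev's inequality there are at least $\gamma m$ such nodes, except with probability $O(1/\tau)$. $\square$

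\emph{Proof of Result~\ref{r:log}.} Take $R^3=\Lambda/8000$, so that $R^3\le\tau\le8R^3$. Count the traps at this scale that have the property in Lemma~\ref{l:kernel} and no pure loop of fixed nodes. The two conditions concern different nodes, so the mean number is at least $\sum_mz_m\,u\,(\gamma\nu/u)\ge\gamma\sqrt R$. These traps are low. By Lemma~\ref{l:second}, one of them exists with probability at least $\gamma$.

Start the network with the fixed nodes at their values in this trap, with $\mathcal K$ on the solution of Lemma~\ref{l:wave}, and with all other nodes arbitrary. The set $\mathcal K$ has no other free inputs, so it follows this solution forever. On the attractor that is reached, every node connected to $\mathcal K$ through wires oscillates, and there are at least $\gamma RN^{2/3}$ such nodes. The gates of $G$ lie in one relevant component, and each has two relevant inputs. $\square$

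Counting traps also determines the type of growth of the number of attractors. Here we admit every critical $K=2$ ensemble in which the constant and the reversible functions each have total weight $\omega\in[0,\frac12]$, and functions in the same class are equally likely. This includes \Ctwo\ networks and standard networks.

\begin{result}\label{r:exp}
In each of these ensembles, the mean number of attractors lies between $e^{0.016N}$ and $2^N$.
\end{result}

\emph{Proof.} The upper bound is trivial. Let $F$ give the output $*$ whenever the function is not constant over its free inputs. A random node is then free with probability $\hat u=u-\omega u^2$. Take $m=\lfloor N/5\rfloor$. The relative entropy of $u$ with respect to $\hat u$ is at most $(u-\hat u)^2/\hat u(1-\hat u)<0.0028$. The mean number of traps with $m$ free nodes is therefore at least $z_me^{-0.0028N}$.

Given such a trap, a free node has two free inputs with probability $(1-\omega)u^2/\hat u\le1/5$. Otherwise it is a wire. Let $f=\lfloor3m/8\rfloor$. At most two loops of $f$ wires can coexist, so one exists with probability at least
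\[
P_*=\frac1{2f}\frac{m!}{(m-f)!}\Big(\frac4{5m}\Big)^f,\qquad
2^fP_*=\exp\Big[m\Big(\ln\frac85-\frac38\Big)-o(N)\Big]\ge e^{0.0189N}.
\]
As in $K=1$ networks \cite{fink}, all $2^f$ states of this loop lie on cycles of length at most $2f$. The network then has at least $2^f/2f$ attractors.

Let $Z$ count the traps that contain such a loop. Counting empirical distributions as in the proof of Result~\ref{r:core}(ii) gives $\av{Z^j}\le(N+1)^{3^j}$ for each fixed $j$. H\"older's inequality gives
\[
\Pr(Z>0)\ge\av Z^{j/(j-1)}\av{Z^j}^{-1/(j-1)} .
\]
Since $\av Z\ge e^{-CN}$ and $j$ is arbitrary, $\Pr(Z>0)\ge\av Ze^{-o(N)}$. The mean number of attractors is thus at least $e^{(0.0189-0.0028)N-o(N)}$. $\square$

\section{Summary}

We have proved that \Ctwo\ networks contain a self-sustaining set of $N-O(N^{2/3})$ fixed nodes, with which all short attractors nearly agree. This puts the central claim of \cite{pkd} on a rigorous basis for those attractors. The mechanism proposed for it is insufficient, since self-freezing loops leave a mean number of the order $N$ of nodes undetermined.

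When all attractors are taken into account, the $N^{2/3}$ law itself fails. The mean number of nodes outside the frozen core is at least of the order $N^{2/3}(\ln N/\ln\ln N)^{1/3}$, and relevant components with arbitrarily many two-input nodes occur with nonvanishing probability. The nonfrozen part of a canalyzing network is therefore not that of a standard network. Both have an exponentially large mean number of attractors, as suggested in \cite{fink}.

Several questions remain open. We have no nontrivial upper bound on the number of nonfrozen nodes of long attractors, so the power of the logarithm may not be optimal. Results~\ref{r:stall} and~\ref{r:log} are proved with a probability bounded away from zero, which suffices for the statements about means, but not with probability tending to one. We also say nothing about basins of attraction. The attractors of Result~\ref{r:log} may be hard to reach from random initial states, and the correction grows very slowly, so there is no conflict with the simulations in \cite{pkd}.

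\begin{thebibliography}{99}
\bibitem{kauffman} S. A. Kauffman, J. Theor. Biol. \textbf{22}, 437 (1969).
\bibitem{socolar} J. E. S. Socolar and S. A. Kauffman, Phys. Rev. Lett. \textbf{90}, 068702 (2003).
\bibitem{kmd} V. Kaufman, T. Mihaljev and B. Drossel, Phys. Rev. E \textbf{72}, 046124 (2005).
\bibitem{exhaustive} B. Samuelsson and J. E. S. Socolar, Phys. Rev. E \textbf{74}, 036113 (2006).
\bibitem{pkd} U. Paul, V. Kaufman and B. Drossel, \emph{The properties of attractors of canalyzing random Boolean networks}, arXiv:cond-mat/0511049.
\bibitem{mihaljev} T. Mihaljev and B. Drossel, Phys. Rev. E \textbf{74}, 046101 (2006).
\bibitem{review} B. Drossel, \emph{Random Boolean networks}, arXiv:0706.3351.
\bibitem{moeller} M. M\"oller and B. Drossel, \emph{Formation of the frozen core in critical Boolean networks}, arXiv:1301.6937.
\bibitem{samuelsson} B. Samuelsson and C. Troein, Phys. Rev. Lett. \textbf{90}, 098701 (2003).
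\bibitem{onnumber} B. Drossel, Phys. Rev. E \textbf{72}, 016110 (2005).
\bibitem{fink} T. M. A. Fink and F. C. Sheldon, \emph{Number of attractors in the critical Kauffman model is exponential}, arXiv:2306.01629.
\bibitem{klarner} H. Klarner, A. Bockmayr and H. Siebert, Nat. Comput. \textbf{14}, 535 (2015).
\bibitem{marcus} S. Marcus, A. M. Turner, G. Bunin and B. Derrida, \emph{Fixed points of Boolean networks with sparse connections}, arXiv:2603.01008.
\bibitem{dovgal} S. Dovgal, \'E. de Panafieu, D. Ralaivaosaona, V. Rasendrahasina and S. Wagner, \emph{The birth of the strong components}, Random Struct. Algorithms \textbf{64}, 170 (2024).
\bibitem{takacs} L. Tak\'acs, \emph{Combinatorial Methods in the Theory of Stochastic Processes} (Wiley, New York, 1967).
\bibitem{harris} T. E. Harris, Proc. Cambridge Philos. Soc. \textbf{56}, 13 (1960).
\bibitem{ghil} M. Ghil and A. P. Mullhaupt, J. Stat. Phys. \textbf{41}, 125 (1985).
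\bibitem{edmonds} J. Edmonds, \emph{Edge-disjoint branchings}, in \emph{Combinatorial Algorithms}, edited by R. Rustin (Algorithmics Press, New York, 1973), p.~91.
\end{thebibliography}
\end{document}
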